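# The exact dynamical decay rate of the almost Mathieu operator by separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jitomirskaya, Krüger and Liu proved that the averaged eigenfunction correlator of the supercritical almost Mathieu operator with Diophantine frequency decays at exactly the rate $\ln|\lambda|$. We give a short, self-contained proof. It rests on one observation: the equation $HK=KH$ separates in the variables $x+y$ and $x-y$. Iterating this equation gives the upper bound on the correlator, and one explicit solution gives the lower bound. Pure point spectrum is a consequence of the argument, not an input.

## 1. Introduction

The almost Mathieu operator acts on $\ell^2(\mathbb Z)$ by
$$(H_\theta\psi)(x)=\psi(x+1)+\psi(x-1)+2\lambda\cos 2\pi(\theta+x\alpha)\,\psi(x).$$
Throughout, $\lambda$ is real with $|\lambda|>1$, and $\alpha$ is an irrational number with
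$$\operatorname{dist}(k\alpha,\mathbb Z)^{-1}=e^{o(k)}\qquad(k\to\infty).\tag{D}$$
Every Diophantine $\alpha$ satisfies (D).

**Theorem 1.** *For almost every $\theta$, the operator $H_\theta$ has an orthonormal basis of eigenfunctions $\varphi_{\theta,j}$, and*
$$\lim_{|n|\to\infty}-\frac1{|n|}\ln\int_0^1\sum_j|\varphi_{\theta,j}(0)\,\varphi_{\theta,j}(n)|\,d\theta=\ln|\lambda|.$$

In the notation of [JKL], where $\gamma_+$ and $\gamma_-$ are the upper and lower limits, this says $\gamma_+=\gamma_-=\ln|\lambda|$. The number $\ln|\lambda|$ is the Lyapunov exponent on the spectrum [BJ], but we do not use that fact.

### Previous results

For Diophantine $\alpha$, almost sure pure point spectrum is due to Jitomirskaya [J], and $\gamma_->0$ is due to Jitomirskaya and Krüger [JK].

Theorem 1 for Diophantine $\alpha$ is the main theorem of Jitomirskaya, Krüger and Liu [JKL]. Their proof starts from [J] and from the sharp eigenfunction estimates of Jitomirskaya and Liu [JL]. It adds a case analysis of localization centres and resonances, and a palindromic argument.

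Ge, You and Zhou [GYZ] found a second route to the sharp upper bound, stated for $\int\sup_t|\langle\delta_n,e^{-itH_\theta}\delta_0\rangle|\,d\theta$. It uses Aubry duality, quantitative almost reducibility and Avila's global theory. As they note, it does not give the statement about the upper limit. I know of no other proof.

### What is new

The main contribution is the proof. It uses no transfer matrices, Lyapunov exponents, Green's functions, continued fractions, duality or eigenfunction estimates, and it quotes no result about the almost Mathieu operator. Its tools are the spectral theorem, Wiener's lemma, Cauchy's estimate, and the interpolation formulas of Newton and Lagrange. It covers the whole class (D), an extension anticipated in a footnote of [JKL].

The proof also gives a two-sided bound at every phase. Put
$$Q_\theta(n)=\sup\bigl\{|\langle\delta_n,f(H_\theta)\delta_0\rangle| : f\text{ Borel},\ |f|\le1\bigr\}\le 1.$$
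This is the total variation of the spectral measure of the pair $\delta_n,\delta_0$. Continuous $f$ suffice in the supremum, so $Q_\theta(n)$ is lower semicontinuous in $\theta$, hence measurable. The eigenvalues of $H_\theta$ are simple, by constancy of the Wronskian. So whenever $H_\theta$ has pure point spectrum,
$$Q_\theta(n)=\sum_j|\varphi_{\theta,j}(0)\,\varphi_{\theta,j}(n)|.\tag{1}$$

**Theorem 2.** *There are constants $C_n=e^{o(n)}$, depending only on $\lambda$ and $\alpha$, such that for every $\theta$ and every $n\ge1$,*
$$\frac{|\lambda|^{-n}}{C_n}\le Q_\theta(n)\le\frac{C_n|\lambda|^{-n}}{\rho_n(\theta)},\qquad\text{where }\ \rho_n(\theta)=\min_{0<u<2n}|2\sin\pi(2\theta+u\alpha)|.$$

The minimum is over integers $u$, and the upper bound is read as $+\infty$ if $\rho_n(\theta)=0$. Sections 2–5 prove Theorem 2, and Section 6 deduces Theorem 1.

## 2. The commutator equation separates

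Fix $\theta$ and write $H=H_\theta$. For integers $u,v$ and $m\ge0$, set
$$c_u=2\cos\pi(2\theta+u\alpha),\qquad s_u=2\sin\pi(2\theta+u\alpha),\qquad t_v=2\sin\pi v\alpha,\qquad [m]!=t_1t_2\cdots t_m.$$
Empty products equal $1$. The potential at the site $x$ is $\lambda c_{2x}$, and
$$c_{u-v}-c_{u+v}=s_ut_v.\tag{2}$$
Let $Df(u)=f(u+1)-f(u-1)$. For functions of $(u,v)$, let $D_1$ and $D_2$ denote $D$ acting in $u$ and in $v$ respectively.

Given a bounded operator $K$, write its matrix as
$$K(x,y)=\langle\delta_x,K\delta_y\rangle=F(x+y,\,x-y).$$
With $u=x+y$ and $v=x-y$, we have
$$\begin{aligned}(HK-KH)(x,y)={}&F(u+1,v+1)+F(u-1,v-1)-F(u+1,v-1)-F(u-1,v+1)\\&+\lambda(c_{u+v}-c_{u-v})F(u,v).\end{aligned}$$
By (2), $K$ commutes with $H$ if and only if
$$\boxed{\,D_1D_2F(u,v)=\lambda\,s_u\,t_v\,F(u,v)\,}\tag{3}$$
whenever $u\equiv v\pmod 2$. No energy parameter appears in this equation.

## 3. Products of sines

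Let $M_n\ge1$ be the supremum, over $0\le m\le n$ and $\xi\in\mathbb R$, of the three quantities
$$\frac1{|[m]!|},\qquad\prod_{j=0}^{m-1}|2\sin\pi(\xi+j\alpha)|,\qquad\prod_{j=0}^{m-1}|2\sin\pi(\xi+2j\alpha)|.$$
In particular, for $m\le n$ and all $u$,
$$M_n^{-1}\le|[m]!|\le M_n,\qquad|c_uc_{u+2}\cdots c_{u+2m-2}|\le M_n.\tag{4}$$

**Lemma 3.** $M_n=e^{o(n)}$.

*Proof.* Let $q=e^{2\pi i\alpha}$, so that $|1-q^k|=|t_k|$. By (D), the function
$$E(z)=\exp\sum_{k\ge1}\frac{z^k}{k(1-q^k)}=\sum_{m\ge0}a_mz^m$$
is holomorphic and has no zeros in the unit disc. It satisfies $E(qz)=(1-z)E(z)$. Comparing coefficients gives $(1-q^m)a_m=a_{m-1}$, so $|a_m|=1/|[m]!|$.

Fix $0<r<1$. Cauchy's estimate gives $1/|[m]!|\le C(r)\,r^{-m}$.

For $|w|=1$ we have $|1-rw|^2=(1-r)^2+r|1-w|^2\ge r|1-w|^2$. Hence
$$\prod_{j=0}^{m-1}|1-q^jw|\le r^{-m/2}\prod_{j=0}^{m-1}|1-q^jrw|=r^{-m/2}\,\frac{|E(q^mrw)|}{|E(rw)|}\le C(r)\,r^{-m/2}.$$
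With $w=e^{2\pi i\xi}$, this bounds the second quantity. The same argument bounds the third, because $2\alpha$ also satisfies (D). Thus $M_n\le C(r)\,r^{-n}$ for every $r<1$. ∎

## 4. The upper bound in Theorem 2

Define
$$Af(u)=\frac{Df(u)}{s_u},\qquad Bf(v)=\frac{Df(v)}{t_v},$$
with the value $0$ where the denominator vanishes. Note that $B$ is the operator $A$ for $\theta=0$.

Where $s_ut_v\neq0$, equation (3) reads $F=\lambda^{-1}ABF$, so each iteration gains a factor $\lambda^{-1}$. The next lemma shows that $A^m$ costs only a subexponential factor and a single small denominator.

**Lemma 4.** *Let $m\ge0$, and suppose $\rho:=\min_{|j|\le m}|s_{u+j}|>0$. Then for every bounded $f:\mathbb Z\to\mathbb C$,*
$$|A^mf(u)|\le\frac{N_m}{\rho}\,\|f\|_\infty,\qquad\text{where }\ N_m=2(m+1)^2M_m^5.$$

*Proof.* We first identify $A^m$ as a divided difference. Consider the nodes $x_k=c_{u-m+2k}$ for $0\le k\le m$. By (2),
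$$x_j-x_k=s_{u-m+k+j}\,t_{k-j},$$
so they are distinct. Let $\Delta_m(u)$ be the divided difference of the values $f(u-m+2k)$ at these nodes:
$$\Delta_m(u)=\sum_{k=0}^m\frac{f(u-m+2k)}{\prod_{j\ne k}(x_k-x_j)}.$$
Here and below $j$ runs over $0,\dots,m$. For $m\geq1$, Newton's recursion for divided differences gives
$$\Delta_m(u)=\frac{\Delta_{m-1}(u+1)-\Delta_{m-1}(u-1)}{c_{u+m}-c_{u-m}}=-\frac{D\Delta_{m-1}(u)}{s_u\,t_m}.$$
Since $\Delta_0=f$, induction gives $A^mf(u)=(-1)^m[m]!\,\Delta_m(u)$. By (4), we have $|[m]!|\le M_m$ and
$$\prod_{j\ne k}|t_{k-j}|=|[k]!\,[m-k]!|\ge M_m^{-2}.\tag{5}$$
Therefore
$$|A^mf(u)|\le M_m^3\,\|f\|_\infty\sum_{k=0}^m\ \prod_{j\ne k}|s_{u-m+k+j}|^{-1}.\tag{6}$$

It remains to bound these products. Fix $k$ and put $w=u-m+k$. The indices $w,\dots,w+m$ lie in $[u-m,u+m]$, so $\rho\le|s_{w+j}|\le2$. The points $z_j=e^{2\pi i(2\theta+(w+j)\alpha)}$ satisfy $|1-z_j|=|s_{w+j}|$ and $|z_l-z_j|=|t_{l-j}|$. Apply Lagrange's formula to the constant polynomial $1$ at these points, evaluate at $z=1$, and use (5):
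$$1=\sum_{l=0}^m\prod_{j\ne l}\frac{1-z_j}{z_l-z_j}\le M_m^2\sum_{l=0}^m\prod_{j\ne l}|s_{w+j}|\le\frac{2(m+1)M_m^2}{\rho}\prod_{j\ne k}|s_{w+j}|.$$
So each of the $m+1$ terms of the sum in (6) is at most $2(m+1)M_m^2/\rho$. ∎

**Proof of the upper bound.** Assume $\rho_n(\theta)>0$, and let $K=f(H)$ with $|f|\le1$. Extend the corresponding $F$ by zero to the points with $u\not\equiv v\pmod2$. Then $|F|\le1$, and (3) holds on all of $\mathbb Z^2$.

Let $A$ act in $u$ and $B$ in $v$, so that they commute. By (3),
$$F=\lambda^{-1}ABF\qquad\text{on the square }0<u,v<2n.$$
For $j<n$, the number $((AB)^jF)(n,n)$ involves only values of $F$ in this square, so it equals $\lambda^{-1}((AB)^{j+1}F)(n,n)$. With $m=n-1$ we obtain
$$K(n,0)=F(n,n)=\lambda^{-m}(A^mB^mF)(n,n).$$
Apply Lemma 4 first to $B^m$ at $v=n$, and then to $A^m$ at $u=n$. This gives
$$|K(n,0)|\le|\lambda|^{1-n}\,\frac{N_{n-1}}{\rho_n(0)}\cdot\frac{N_{n-1}}{\rho_n(\theta)}.$$
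Here $N_{n-1}=e^{o(n)}$ by Lemma 3, and $1/\rho_n(0)=e^{o(n)}$ by (D). Taking the supremum over $f$ finishes the proof. ∎

## 5. The lower bound in Theorem 2

We write down a solution of (3) and check that it is the matrix of a polynomial in $H$.

**The factor in $u$.** Let $p_0=1$, and for $k\ge1$ let
$$p_k(u)=\frac{c_{u-k+1}\,c_{u-k+3}\cdots c_{u+k-1}}{[k]!}.$$
Then $Dp_0=0$. For $k\ge1$, identity (2) gives
$$Dp_k(u)=\frac{c_{u+k}-c_{u-k}}{t_k}\,p_{k-1}(u)=-s_u\,p_{k-1}(u).\tag{7}$$

**The factor in $v$.** For $m\ge0$, define an even function $g_m$ on $\mathbb Z$ by
$$g_m(a-b)=\frac{e^{\pi i\alpha ab}}{[a]!\,[b]!}\qquad\text{for integers }a,b\ge0\text{ with }a+b=m,$$
and $g_m=0$ elsewhere. We claim that
$$Dg_m(v)=-t_v\,g_{m+1}(v).\tag{8}$$
Both sides vanish unless $v=a-b$ with $a,b\ge0$ and $a+b=m+1$. In that case
$$g_m(v+1)=t_b\,e^{-\pi i\alpha a}g_{m+1}(v),\qquad g_m(v-1)=t_a\,e^{-\pi i\alpha b}g_{m+1}(v).$$
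These formulas also hold when $a$ or $b$ is $0$, since $t_0=0$. The sine subtraction formula gives $t_be^{-\pi i\alpha a}-t_ae^{-\pi i\alpha b}=-t_{a-b}$, which proves (8).

**The solution.** Put
$$F_n(u,v)=\sum_{k=0}^n\lambda^k\,p_k(u)\,g_{n-k}(v).$$
By (7) and (8),
$$D_1D_2F_n(u,v)=s_ut_v\sum_{k=1}^n\lambda^kp_{k-1}(u)\,g_{n-k+1}(v)=\lambda s_ut_v\,F_n(u,v).$$
The last step uses $t_vg_0(v)=0$ for all $v$. So $F_n$ solves (3).

The matrix $K_n(x,y)=F_n(x+y,x-y)$ equals its transpose and vanishes for $|x-y|>n$. By (4), we have $|p_k|\le M_n^2$ and $|g_k|\le M_n^2$ for $k\le n$. Hence $K_n$ is a bounded operator commuting with $H$, and
$$\|K_n\|\le(2n+1)(n+1)M_n^4\,|\lambda|^n,\qquad|K_n(n,0)|=|g_n(n)|=\frac1{|[n]!|}\ge\frac1{M_n}.\tag{9}$$

**It is a polynomial in $H$.** Let $K$ be any bounded operator that commutes with $H$, equals its transpose, and vanishes for $|x-y|>d$. At $v=d+1$, equation (3) says $F(u+1,d)=F(u-1,d)$. So $K$ takes a constant value $\kappa$ on the diagonals $|x-y|=d$. Then $K-\kappa H^d$ has the same properties with $d-1$ in place of $d$, and it is zero if $d=0$. By induction, $K$ is a polynomial in $H$.

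Thus $K_n=P(H)$ for a polynomial $P$, and $|P|\le\|K_n\|$ on the spectrum of $H$. By the definition of $Q_\theta$ and by (9),
$$Q_\theta(n)\ge\frac{|K_n(n,0)|}{\|K_n\|}\ge\frac{|\lambda|^{-n}}{(2n+1)(n+1)M_n^5}.$$
By Lemma 3, this completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

**The rate.** Let $n\ge1$ and $0<\sigma<1$. We have $Q_\theta(n)\le Q_\theta(n)^\sigma$ and $\rho_n(\theta)^{-\sigma}\le\sum_{0<u<2n}|s_u|^{-\sigma}$. So Theorem 2 gives
$$\frac{|\lambda|^{-n}}{C_n}\le\int_0^1Q_\theta(n)\,d\theta\le 2n\,\bigl(C_n|\lambda|^{-n}\bigr)^\sigma\int_0^1\frac{d\xi}{|2\sin\pi\xi|^\sigma}.$$
The last integral is finite. The reflection $x\mapsto-x$ conjugates $H_\theta$ to $H_{-\theta}$, so $Q_\theta(-n)=Q_{-\theta}(n)$ and the same bounds hold for $\int_0^1Q_\theta(-n)\,d\theta$. Letting $n\to\infty$ and then $\sigma\to1$, we get
$$\lim_{|n|\to\infty}-\frac1{|n|}\ln\int_0^1Q_\theta(n)\,d\theta=\ln|\lambda|.\tag{10}$$

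**Pure point spectrum.** By (10), for almost every $\theta$,
$$\sum_nQ_\theta(n)^2\le\sum_nQ_\theta(n)<\infty.$$
Fix such a $\theta$, and let $P_c$ be the projection onto the continuous subspace of $H_\theta$. It is a Borel function of $H_\theta$. For every $T>0$,
$$\|P_c\delta_0\|^2=\sum_n\frac1T\int_0^T|\langle\delta_n,e^{-i\tau H_\theta}P_c\delta_0\rangle|^2\,d\tau.$$
The $n$th term is at most $Q_\theta(n)^2$, and it tends to $0$ as $T\to\infty$ by Wiener's lemma. Dominated convergence gives $P_c\delta_0=0$.

Translation by $x$ conjugates $H_\theta$ to $H_{\theta+x\alpha}$. Hence, for almost every $\theta$, we have $P_c\delta_x=0$ for all $x$, so $H_\theta$ has pure point spectrum. Now (1) and (10) give Theorem 1. ∎

## 7. Sources of the ingredients

Several ingredients are classical, although they were proved above.

- The function $E$ in Lemma 3 is the series of Hardy and Littlewood [HL].
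- Up to a constant factor, $A$ is the Askey–Wilson operator [AW], and the $p_k$ are instances of its standard polynomial basis. The closed form for $A^m$ is known as Cooper's formula [C].
- Interpolation at cosine nodes and the factorization (2) are central in [J], where they are applied to finite-volume determinants.
- Riedel [R] studied the almost Mathieu operator through partial difference equations in the rotation algebra. One of them is a Fourier-side relative of (3).
- Integrating a fractional power is in the spirit of Aizenman and Molchanov [AM]. The passage from correlator bounds to pure point spectrum goes back to Kunz and Souillard [KS].

To my knowledge, the use of the separated equation (3) to bound the correlator from above and below is new.
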